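\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof that Payment Computation is Exponentially Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an implementable social choice function. Let $cc(f)$ be the number of bits that the players must exchange to find the outcome, and let $cc_{IC}(f)$ be the number they must exchange to find the outcome together with truthful payments. Fadel and Segal [JET, 2009] asked whether $cc_{IC}(f)$ can be exponential in $cc(f)$. Dobzinski and Ron [STOC'21] and Rubinstein, Saxena, Thomas, Weinberg, and Zhao [STOC'21] showed that it can, the former even for two single parameter players.

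We give a shorter proof of the single parameter theorem. Bob writes his number $b$ as a sum of distinct powers of two, and Alice receives one unit for every summand that is at most her value per unit. The outcome only counts summands, so it is easy to compute. The payment has to add them up: in every truthful mechanism, Alice's highest type pays exactly $b$ more than her lowest type.

The proof is self-contained. It also yields short proofs of the impossibilities of Dobzinski and Ron for three players with few prices and for welfare maximization in multi-unit auctions.
\end{abstract}

\section{Introduction}

Consider $n$ players who have to choose an alternative from a set $\mathcal A$. Player $i$ privately holds a valuation $v_i\colon\mathcal A\to\mathbb R$ from a known domain $V_i$, and the desired choice is given by a social choice function $f\colon V_1\times\cdots\times V_n\to\mathcal A$. Obedient players need only compute $f$, which takes $cc(f)$ bits of communication. Selfish players must also be charged payments that make honesty worthwhile, and computing both takes $cc_{IC}(f)$ bits. How far apart can the two quantities be?

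Fadel and Segal \cite{fs} proved that $cc_{IC}(f)\le 2^{cc(f)}-1$ and asked whether an exponential gap ever occurs. Babaioff, Blumrosen, Naor, and Schapira \cite{bbns} obtained a gap that is linear in the number of players, for normalized mechanisms. The question was then settled in two independent papers, which contain the only proofs that we know of.

Dobzinski and Ron \cite{dr} established an exponential gap for two single parameter players. In their construction, Bob's type indexes a composition of $2^{k+1}$ into $2^k+1$ parts, and Alice gives the $i$'th alternative the weight $|\mathcal A|^{4ik}-1$. They verify monotonicity, use Myerson's integral formula to express a payment through a dot product, show by a chain of estimates that different compositions have different dot products, and bound the number of compositions from below.

Rubinstein, Saxena, Thomas, Weinberg, and Zhao \cite{rstwz} gave a shorter proof, but their domain is not single parameter. Bob holds $m$ bits. For each bit $b_j$, Alice has four special types, with perturbations of size $2^{-m}$ and with value $-\infty$ for all but two alternatives. A case analysis shows that payments are truthful exactly when, for every $j$, the price gap between alternatives $j$ and $j+1$ is within $2^{-m}$ of $b_j2^j$. Adding up the gaps and bounding the total error recovers Bob's bits.

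\subsection*{Our Results I: A Short Proof of the Exponential Gap}

Our contribution (Section \ref{sec-two}) is a simpler proof of the main theorem of \cite{dr}.

\vspace{0.1in}\noindent\textbf{Theorem: } For every $k\ge1$, some implementable social choice function $f$ with two single parameter players has $cc(f)=\Theta(k)$ and $cc_{IC}(f)=\Theta(2^k)$.

\vspace{0.1in}\noindent As in \cite{dr}, the lower bound is $2^{k-1}$ bits, it applies to all truthful mechanisms, normalized or not, and it extends to more players by adding dummies.

The function is as follows. Alice has value $r$ for each unit of some good. Bob, who does not care about the outcome, holds a number $b$ with $2^k$ binary digits. The powers of two in the binary expansion of $b$ serve as \emph{thresholds}, and Alice receives one unit for each threshold that is at most $r$. For example, if $b=22=2+4+16$, then she gains a unit when her value reaches $2$, another at $4$, and a third at $16$. There are at most $2^k$ thresholds, and $O(k)$ bits suffice to count those that she has reached. However, truthfulness forces each unit to cost exactly its threshold, so all of the units together cost $b$, which is Bob's entire input.

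This choice of function removes the technical parts of both earlier proofs. We need no lemma to show that different types of Bob lead to different prices, since the price \emph{is} his type. We need no characterization of implementability, since truthful payments can be written down and checked in one line. Alice's valuation is simply linear, and there are no special types, cases, or error terms.

Several ingredients come from earlier work. Both \cite{dr} and \cite{rstwz} let an indifferent Bob choose Alice's menu, count the possible prices, and subtract two payments to cancel an unknown additive term. The idea of recovering Bob's bits from a telescoping sum of price gaps that are powers of two is from \cite{rstwz}. The fact that a unit costs its threshold is the step function case of Myerson's payment formula \cite{myerson}, and we include its short proof. What we add is the construction, in which the powers of two are placed on the axis of Alice's single parameter.

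\subsection*{Our Results II: Three Players and Welfare Maximization}

Dobzinski and Ron prove two more versions of the gap, and both follow quickly from the same argument. The first (Section \ref{sec-three}) shows that with three players the gap does not require many prices.

\vspace{0.1in}\noindent\textbf{Theorem: } For every $k\ge1$, some social choice function $f$ with three single parameter players is implementable with only $2^{O(k)}$ different payments, and yet has $cc(f)=O(k)$ and $cc_{IC}(f)=\Theta(2^k)$.

\vspace{0.1in}\noindent Here we keep their idea that the outcome should depend on one coordinate of two strings and the payment on all coordinates. We express it by a choice of thresholds, and use equality where they use disjointness. The second version (Section \ref{sec-welfare}) concerns auctions.

\vspace{0.1in}\noindent\textbf{Theorem: } For every $k\ge1$, there is a multi-unit auction with two bidders and $m=2^k$ items in which an optimal allocation can be found with $O(\log m)$ bits, whereas finding one truthfully takes $\Omega(m)$ bits.

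\vspace{0.1in}\noindent As in \cite{dr,rstwz}, we build Bob's valuation from Alice's prices. In our construction this just means that the thresholds are Bob's marginal values.

\section{Preliminaries}

\paragraph{Truthfulness}
A mechanism is a social choice function $f$ together with payment functions $P_i\colon V_1\times\cdots\times V_n\to\mathbb R$. It is \emph{truthful} (ex-post incentive compatible) if for all $i$, all $v_i,v_i'\in V_i$ and all $v_{-i}\in V_{-i}$,
\[
v_i(f(v_i,v_{-i}))-P_i(v_i,v_{-i})\ \ge\ v_i(f(v_i',v_{-i}))-P_i(v_i',v_{-i}).
\]
In this case we say that the payments \emph{implement} $f$ and that $f$ is \emph{implementable}. Nothing else is assumed about the payments. A domain is \emph{single parameter} if $V_i=\{r\cdot w_i : r\in R_i\}$ for a public function $w_i\colon\mathcal A\to\mathbb R$ and a set $R_i\subseteq\mathbb R$. We identify the valuation $r\cdot w_i$ with the number $r$.

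\paragraph{Communication Complexity}
We use the model of \cite{dr}: protocols are deterministic, the input of player $i$ is $v_i$, and the transcript determines the output. The least worst-case number of bits in a protocol that outputs $f$ is $cc(f)$. The least such number in a protocol that outputs $f$ and some payments that implement it is $cc_{IC}(f)$. A protocol with $c$ bits is a binary tree of depth $c$, so it has at most $2^c$ transcripts.

\section{Counting is Easy, Summing is Hard}

Throughout this section, $k\ge1$ is an integer, $m=2^k$, and $\mathcal A=\{0,1,\ldots,m\}$. Alice holds a real number $r$, and her value for alternative $a$ is $r\cdot a$. Section \ref{sec-two} contains the entire proof of the main theorem. Sections \ref{sec-three} and \ref{sec-welfare} derive the two other impossibilities.

\subsection{Two Players: Hardness via the Binary Expansion}\label{sec-two}

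Let $r$ range over $[0,2^m]$. Bob holds an integer $b\in\{0,\ldots,2^m-1\}$, which is his value for every alternative. Both domains are single parameter, with $w_A(a)=a$ and $w_B\equiv1$. Let $T_b$ be the subset of $\{1,2,4,\ldots,2^{m-1}\}$ whose sum is $b$, and define
\[
f_k(r,b)=\big|\{t\in T_b : t\le r\}\big|.
\]

\begin{theorem}\label{thm-main}
The function $f_k$ is implementable, and
\[
k\le cc(f_k)\le 2k+2,\qquad 2^{k-1}\le cc_{IC}(f_k)\le 2^k+k+1.
\]
\end{theorem}

\begin{proof}
To compute $f_k$, Alice announces how many of the numbers $1,2,4,\ldots,2^{m-1}$ are at most $r$. Bob now knows the outcome and announces it. Both messages are in $\{0,\ldots,m\}$, so each takes $k+1$ bits. Also, $cc(f_k)\ge k$ because all $m+1$ alternatives occur.

To implement $f_k$, charge the indifferent Bob nothing, and charge Alice the sum of the thresholds $t\in T_b$ that are at most her report. If her value is $r$ and she reports $s$, her profit is
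\begin{equation}\label{eq-profit}
\sum_{t\in T_b,\ t\le s}(r-t).
\end{equation}
The report $s=r$ is optimal, since it collects exactly the non-negative terms. This mechanism is computed with $k+1+m$ bits if Bob answers Alice's message by sending $b$.

For the lower bound, we show that these payments are essentially forced.

\begin{lemma}\label{lem-sum}
Let $T$ be a finite subset of an open interval $(\ell,h)$, and let $g,p\colon[\ell,h]\to\mathbb R$ satisfy $r\cdot g(r)-p(r)\ge r\cdot g(s)-p(s)$ for all $r,s$. If $g(r)-|\{t\in T: t\le r\}|$ is constant on $[\ell,h]\setminus T$, then $p(h)-p(\ell)=\sum_{t\in T}t$.
\end{lemma}

\begin{proof}
The assumed inequality, applied to $(r,s)$ and to $(s,r)$, gives
\begin{equation}\label{eq-ic}
r\cdot\big(g(s)-g(r)\big)\ \le\ p(s)-p(r)\ \le\ s\cdot\big(g(s)-g(r)\big).
\end{equation}
Removing $T$ cuts $[\ell,h]$ into intervals. On each of them $g$ is constant, so by (\ref{eq-ic}) $p$ is constant too. Across a threshold $t$ the function $g$ rises by $1$, so letting $r\uparrow t$ and $s\downarrow t$ in (\ref{eq-ic}) shows that $p$ rises by $t$. The total rise of $p$ is therefore $\sum_{t\in T}t$.
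\end{proof}

Take any protocol with $c$ bits that computes a truthful mechanism for $f_k$, and let $P_A$ be Alice's payment. For every $b$, Lemma \ref{lem-sum} with $T=T_b$, $g=f_k(\cdot,b)$ and $p=P_A(\cdot,b)$ gives
\[
P_A(2^m,b)-P_A(0,b)=b.
\]
Thus, the transcripts on the two inputs $(2^m,b)$ and $(0,b)$ determine $b$. There are at most $2^{2c}$ pairs of transcripts and there are $2^m$ values of $b$, so $c\ge m/2=2^{k-1}$.
\end{proof}

The main theorem is now proved. We add two observations about the construction.

\begin{remark}
The theorem also holds with a finite domain. Restrict Alice to the multiples of $\varepsilon=1/(2m)$ in $[0,2^m]$. By (\ref{eq-ic}), the difference $P_A(s,b)-P_A(s-\varepsilon,b)$ is in $[s-\varepsilon,s]$ if $s\in T_b$, and is $0$ otherwise. Hence $P_A(2^m,b)-P_A(0,b)$ is in $[b-\frac12,b]$, and it still determines $b$.
\end{remark}

\paragraph{Tightness.}
A small change matches the upper bound $2^{cc(f)}-1$ of \cite{fs} up to a constant factor. Write $b=\sum_{j=0}^{m-1}b_j2^j$, let $r$ range over $[0,2^{m+1}]$, and let $f$ count the thresholds $t_j=(2+b_j)2^j$ that are at most $r$. Their total is $b+2^{m+1}-2$, so the same proof shows that $f$ is implementable and that $cc_{IC}(f)\ge2^{k-1}$. To compute $f$, Alice sends the largest $j\in\{0,\ldots,m-1\}$ with $2^{j+1}\le r$, or $0$ if there is none. The thresholds before $t_j$ are at most $r$ and those after it exceed $r$, so it remains for Bob to send $b_j$ and for Alice to say whether $t_j\le r$. Hence $cc(f)\le k+2$ and $cc_{IC}(f)\ge 2^{cc(f)}/8$.

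\subsection{Three Players: Hardness via Equality}\label{sec-three}

Now let $r$ range over $[0,2m+2]$. Bob holds $x\in\{0,1\}^m$ and Charlie holds $y\in\{0,1\}^m$. Each of them values every alternative at the integer that his string represents, so all three domains are single parameter. For $1\le j\le m$, let $t_j=2j$ if $x_j=y_j$ and $t_j=2j+1$ otherwise. Define
\[
f'_k(r,x,y)=\big|\{j : t_j\le r\}\big|.
\]

\begin{theorem}
The function $f'_k$ is implemented by payments that take at most $(2^k+1)^2$ values. Moreover, $cc(f'_k)\le k+4$ and $2^{k-1}\le cc_{IC}(f'_k)\le 2^{k+1}+k+2$.
\end{theorem}

\begin{proof}
Alice sends $\lfloor r\rfloor$, using $k+2$ bits. Let $j=\lfloor r/2\rfloor$. The thresholds with index below $j$ are at most $r$, and those with index above $j$ exceed $r$. If $1\le j\le m$, Bob and Charlie send $x_j$ and $y_j$, which reveal the integer $t_j$. The outcome is now known.

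Charge Bob and Charlie nothing, and charge Alice the sum of the thresholds that are at most her report. This is truthful, as in (\ref{eq-profit}). Her payment is an integer between $0$ and $\sum_{j=1}^m(2j+1)=(m+1)^2-1$, and it can be computed by announcing $\lfloor r\rfloor$, $x$ and $y$.

By Lemma \ref{lem-sum}, every truthful mechanism for $f'_k$ satisfies
\begin{equation}\label{eq-hamming}
P_A(2m+2,x,y)-P_A(0,x,y)=m(m+1)+\big|\{j : x_j\ne y_j\}\big|.
\end{equation}
Suppose that such a mechanism is computed with fewer than $m/2$ bits. Then there are fewer than $2^m$ pairs of transcripts. Hence there are $x\ne y$ such that, for both $r=0$ and $r=2m+2$, the inputs $(r,x,x)$ and $(r,y,y)$ have the same transcript. The input $(r,x,y)$ has this transcript too, since the input of each player is consistent with it. The left side of (\ref{eq-hamming}) is therefore the same for $(x,y)$ as for $(x,x)$. The right side is not, a contradiction.
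\end{proof}

\subsection{Hardness of Truthful Multi-Unit Auctions}\label{sec-welfare}

There are $m$ identical items, and alternative $a$ gives $a$ of them to Alice and $m-a$ to Bob. Let $r$, $b$ and $T_b$ be as in Section \ref{sec-two}. Let $d_1\ge\cdots\ge d_m$ be the elements of $T_b$, padded with zeros. Bob's value for $i$ items is now $u_b(i)=d_1+\cdots+d_i$. All valuations are monotone and vanish on the empty bundle. Since $u_b(m)=b$, different numbers $b$ give different valuations.\footnote{These valuations have decreasing marginal values. For such valuations the welfare can be maximized truthfully with $poly(\log m)$ bits, provided that each value has $O(\log m)$ bits (see \cite{drv}). Here the values have up to $m$ bits.}

\begin{theorem}
In this auction, every truthful mechanism that maximizes the welfare uses at least $m/2$ bits, however it breaks ties. On the other hand, there is an implementable welfare maximizer $\hat f_k$ with $cc(\hat f_k)\le 2k+2$ and $cc_{IC}(\hat f_k)\le m+k+1$.
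\end{theorem}

\begin{proof}
If Bob gets $i$ items, the welfare is $rm+\sum_{j\le i}(d_j-r)$. It is therefore optimal to give him $|\{t\in T_b : t>r\}|$ items, which collects exactly the positive terms. Call this allocation $\hat f_k(r,b)$. If $r>0$ and $r\notin T_b$, then no term is zero and the optimum is unique. For such $r$, every welfare maximizer gives Alice
\[
m-|T_b|+\big|\{t\in T_b : t\le r\}\big|
\]
items. Lemma \ref{lem-sum} on the interval $[\frac12,2^m]$ shows that every truthful welfare maximizing mechanism satisfies $P_A(2^m,b)-P_A(\frac12,b)=b$. Two transcripts again determine $b$, so at least $m/2$ bits are needed.

For the upper bounds, Alice uses $k+1$ bits to announce the largest $\rho\in\{0,1,2,4,\ldots,2^{m-1}\}$ with $\rho\le r$. Since $\hat f_k(r,b)=\hat f_k(\rho,b)$, Bob knows the outcome $a$ and can announce it with $k+1$ bits. If he announces $b$ instead, the transcript also determines the VCG-type payments $P_A=b-u_b(m-a)$ and $P_B=\rho\cdot(m-a)$. Up to terms that the player's own report does not affect, Alice's profit is the welfare of $a$ under $(r,b)$, and Bob's profit is the welfare of $a$ under $(\rho,b)$. The outcome of truthful reports maximizes both, so the mechanism is truthful.
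\end{proof}

\begin{thebibliography}{RSTWZ21}

\bibitem[BBNS08]{bbns}
Moshe Babaioff, Liad Blumrosen, Moni Naor, and Michael Schapira.
\newblock Informational overhead of incentive compatibility.
\newblock In {\em Proceedings of the 9th ACM Conference on Electronic Commerce (EC)}, pages 88--97, 2008.

\bibitem[DR21]{dr}
Shahar Dobzinski and Shiri Ron.
\newblock The communication complexity of payment computation.
\newblock In {\em Proceedings of the 53rd ACM Symposium on Theory of Computing (STOC)}, 2021. arXiv:2012.14623.

\bibitem[DRV22]{drv}
Shahar Dobzinski, Shiri Ron, and Jan Vondr\'ak.
\newblock On the hardness of dominant strategy mechanism design.
\newblock In {\em Proceedings of the 54th ACM Symposium on Theory of Computing (STOC)}, 2022. arXiv:2206.00334.

\bibitem[FS09]{fs}
Ronald Fadel and Ilya Segal.
\newblock The communication cost of selfishness.
\newblock {\em Journal of Economic Theory}, 144(5):1895--1920, 2009.

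\bibitem[Mye81]{myerson}
Roger~B. Myerson.
\newblock Optimal auction design.
\newblock {\em Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[RSTWZ21]{rstwz}
Aviad Rubinstein, Raghuvansh~R. Saxena, Clayton Thomas, S.~Matthew Weinberg, and Junyao Zhao.
\newblock Exponential communication separations between notions of selfishness.
\newblock In {\em Proceedings of the 53rd ACM Symposium on Theory of Computing (STOC)}, 2021. arXiv:2012.14898.

\end{thebibliography}

\end{document}
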